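\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\crefname{maintheorem}{Theorem}{Theorems}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{A Short Proof of the Lyons--White Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a continuous-time random walk with symmetric rates on a finite dihedral group. Answering a question of Lyons and White, Defant and Ono showed that when $p$ is an even integer, raising the rates never increases the $\ell^p$-distance to the uniform distribution at a fixed time. They extended this result to all inversion extensions of finite abelian groups. We give a short proof of the general theorem that needs no Fourier analysis, representation theory, or fractional powers. It uses only the exponential series, the Schur product theorem, and the fact that the reflection part of the generator has a central square. We also reprove, by writing down explicit rates, that monotonicity fails for every other real exponent $p\geq 1$.
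\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a finite group with identity element $1$, and give each $s\in G$ a rate $\lambda_s\geq 0$. The collection $\blam=(\lambda_s)_{s\in G}$ determines a continuous-time random walk that begins at $1$ and jumps from $g$ to $gs$ at rate $\lambda_s$. Write $P_t^{\blam}$ for the law of this walk at time $t$ and $u$ for the uniform distribution on $G$. We measure the progress of the walk by
\[d_p^{\blam}(t)=\|P_t^{\blam}-u\|_p,\]
where the $\ell^p$-norm is taken with respect to counting measure.

Call $\blam$ \dfn{symmetric} if $\lambda_{s^{-1}}=\lambda_s$ for every $s$, and \dfn{generating} if the elements with positive rate generate $G$. We order rate collections coordinatewise. In the terminology of \cite{DO}, the pair $(G,p)$ is \dfn{rate-monotonic} if
\[d_p^{\blam'}(t)\leq d_p^{\blam}(t)\]
whenever $t\geq 0$ and $\blam\leq\blam'$ are symmetric and generating.

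Lyons and White \cite{LW} established this property when $G$ is abelian and when $p\in\{2,\infty\}$, and they showed that it fails for $(S_5,4)$. The dihedral groups $D_n$, of order $2n$, behaved differently. There they found counterexamples for exponents very near $4$ and $6$, but none at $4$ or $6$ exactly, and they asked whether any exist.

\subsection{Main Results}
Defant and Ono \cite{DO} answered the question with the three theorems below. The purpose of this article is to give simpler proofs of them.

\begin{maintheorem}[\cite{DO}]\label{thm:dihedral}
If $m,n\geq 1$ are integers, then $(D_n,2m)$ is rate-monotonic.
\end{maintheorem}

Given a finite abelian group $A$ and an element $z\in A$ with $z^2=1$, the associated \dfn{inversion extension} is
\[G_{A,z}=\langle A,b\mid b^2=z,\ bab^{-1}=a^{-1}\text{ for all }a\in A\rangle.\]
It contains $A$ as a subgroup of index $2$. Taking $A$ cyclic of order $n$ and $z=1$ gives $D_n$, so the next result contains \cref{thm:dihedral}. It also covers the generalized dihedral, dicyclic, and generalized quaternion groups.

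\begin{maintheorem}[\cite{DO}]\label{thm:general}
If $G$ is an inversion extension and $m\geq 1$ is an integer, then $(G,2m)$ is rate-monotonic.
\end{maintheorem}

Our proof rests on two observations. First, the element $W=\sum_{s\notin A}\lambda_s s$ of the group algebra has a central square, so the derivative of $P_t^{\blam}$ with respect to the rates can be analyzed term by term in the exponential series. Second, a positive definite function has at least as much $\ell^{2m}$-mass on a subgroup of index $2$ as off it. The second observation is the only place where the exponent must be even, and that restriction cannot be removed.

\begin{maintheorem}[\cite{DO,LW}]\label{thm:converse}
If $p\in[1,\infty)$ is not an even integer, then $(D_n,p)$ fails to be rate-monotonic for some $n$.
\end{maintheorem}

The case $p>1$ is proved in \cite{DO}, and the case $p=1$ comes from an example in \cite{LW}. The argument below treats the two cases together.

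\subsection{Relation to Prior Work}
The only earlier proof of \cref{thm:dihedral,thm:general} that we know is that of Defant and Ono. They use Duhamel's identity to express the derivative of $x=P_t^{\blam}-u$ through the products $x^\theta s x^{1-\theta}$. To estimate these products \cite[Proposition~2.3]{DO}, they attach a two-dimensional representation to each character $\chi$ of $A$ and compute the fractional powers of the resulting matrices, with separate cases for $\chi(z)=1$ and $\chi(z)=-1$. They then apply Fourier inversion, a majorant inequality, and H\"older's inequality.

We keep three features of their argument: we differentiate in the rates, we use centrality to dispose of the rates on $A$, and we bound a term on each coset of $A$ by the restriction of $x$ to the other coset. What is new is the proof of these two bounds, which is where the difficulty lies. Once $W^2$ is known to be central, one bound follows by counting the terms of a power series, and the other follows because a power series has positive semidefinite terms. This replaces the whole analysis in representations.

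Our Lemma~\ref{lem:schur} plays the role of the majorant inequality. The idea behind it, that pointwise powers preserve positive definiteness, is classical. It underlies the even-exponent majorant theorem of Hardy and Littlewood \cite{HL} and the even-exponent forms of Wiener's theorem on positive definite functions (see, e.g., \cite{BFL}). Our Proposition~\ref{prop:step} can be read as saying that one extra step does not delay mixing. Comparisons of this kind were proved in other settings, by other methods, by Peres and Winkler \cite{PW}, Fill and Kahn \cite{FK}, and Lyons and White \cite{LW}.

For \cref{thm:converse}, we take from \cite[Section~3]{DO} the negative Fourier coefficient, the two-frequency test element, and the device of adding a constant to all rates. Defant and Ono compute a derivative at the test element using fractional powers, regularize the element, and obtain rates from its operator logarithm. We instead give the rates by a formula and compare two walks directly.

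\subsection{Outline}
We prove \cref{thm:general}, and with it \cref{thm:dihedral}, in \cref{sec:forward}. We prove \cref{thm:converse} in \cref{sec:converse}. Neither section assumes any result of \cite{DO} or \cite{LW}.

\section{Rate-Monotonicity for Even Exponents}\label{sec:forward}

Throughout this section, $G=G_{A,z}$, $B=G\setminus A$, and $m$ is a positive integer. We identify a function $x\colon G\to\mathbb R$ with the element $\sum_g x(g)g$ of $\mathbb R[G]$, and we write $x=x_A+x_B$ for its decomposition into parts supported on $A$ and on $B$. Conditioning on the number of jumps gives the usual formula
\[P_t^{\blam}=\exp(tL_{\blam}),\qquad\text{where}\qquad L_{\blam}=\sum_{s\in G}\lambda_s(s-1).\]

The \dfn{mass} of $x$ is the sum of its coefficients; mass is an algebra homomorphism $\mathbb R[G]\to\mathbb R$. A \dfn{distribution} is an element of mass $1$ with nonnegative coefficients. Left multiplication by $x$ has the matrix $(x(gh^{-1}))_{g,h\in G}$. We call $x$ \dfn{symmetric} if this matrix is symmetric, that is, if $x(g)=x(g^{-1})$ for all $g$. We call $x$ \dfn{positive} if the matrix is symmetric and positive semidefinite. Two elementary facts will be used repeatedly.
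\begin{enumerate}
\item[(a)] If $S$ is a distribution, then $\|Sx\|_p\leq\|x\|_p$ and $\|xS\|_p\leq\|x\|_p$ for all $p\geq1$, because $Sx$ and $xS$ are averages of translates of $x$. If $S$ is also symmetric, the case $p=2$ shows that $1+S$ is positive.
\item[(b)] A symmetric element supported on $A$ is central, because every conjugate of $a\in A$ equals $a$ or $a^{-1}$.
\end{enumerate}
We also need the Schur product theorem \cite{Schur}: the entrywise product of two positive semidefinite matrices is positive semidefinite. (It is a principal submatrix of their Kronecker product.)

\begin{lemma}\label{lem:schur}
If $x\in\mathbb R[G]$ is positive, then $\|x_B\|_{2m}\leq\|x_A\|_{2m}$.
\end{lemma}

\begin{proof}
By the Schur product theorem, the matrix $(x(gh^{-1})^{2m})_{g,h\in G}$ is positive semidefinite. The value of its quadratic form at the vector equal to $1$ on $A$ and $-1$ on $B$ is $|G|\left(\|x_A\|_{2m}^{2m}-\|x_B\|_{2m}^{2m}\right)$.
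\end{proof}

The element $y$ in the next proposition is the law at time $1$ of the walk with one extra step, drawn from $S$, inserted at a uniformly random time. We will not need this interpretation.

\begin{proposition}\label{prop:step}
Let $\blam$ be a symmetric rate collection, let $S$ be a symmetric distribution, and put
\[h=\exp(L_{\blam})\qquad\text{and}\qquad y=\left.\frac{\mathrm d}{\mathrm d\alpha}\right|_{\alpha=0}\exp(L_{\blam}+\alpha S).\]
Then $\|y-u\|_{2m}\leq\|h-u\|_{2m}$.
\end{proposition}

\begin{proof}
Since $y$ is linear in $S$ and the norm is convex, we may assume that $S$ is supported on $A$ or on $B$. In the first case, $S$ is central by (b), so $y-u=S(h-u)$ and (a) applies. Suppose from now on that $S$ is supported on $B$.

Let $W=\sum_{s\in B}\lambda_ss$, let $\rho$ be the mass of $W$, and let $c=\exp(L_{\blam}-W)$, which has mass $e^{-\rho}$. Being the square and the exponential of symmetric elements, $W^2$ and $c$ are positive. Both are supported on $A$, so both are central by (b), as is $L_{\blam}-W$. Thus $\exp(L_{\blam}+\alpha S)=c\exp(W+\alpha S)$, and
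\[h=c\sum_{k\geq0}\frac{W^k}{k!},\qquad y=c\sum_{k\geq 0}\frac{1}{(k+1)!}\sum_{i+j=k}W^iSW^j.\]
The terms with $k$ odd make up $h_B$ and $y_A$. The terms with $k$ even make up $h_A$ and $y_B$.

Let $k=i+j$ be odd. Since $W^2$ is central, $W^iSW^j$ equals $SW^k$ if $i$ is even and $W^kS$ if $j$ is even. Each case occurs $(k+1)/2$ times, so $y_A=\frac12(Sh_B+h_BS)$. We also have $u_A=Su_B=u_BS$. Subtracting and applying (a), we get
\begin{equation}\label{eq:odd}
\|(y-u)_A\|_{2m}\leq\|(h-u)_B\|_{2m}.
\end{equation}

The terms with $k$ even add up to
\[f:=h_A+y_B=\sum_{k\text{ even}}\frac{1}{(k+1)!}\sum_{i+j=k}c\,W^i(1+S)W^j.\]
Here $|i-j|$ is even, so with $\ell=\min(i,j)$ we have
\[c\,W^i(1+S)W^j=\bigl(c\,W^{|i-j|}\bigr)\bigl(W^\ell(1+S)W^\ell\bigr).\]
The first factor is central and positive, and the second is positive by (a). A product of commuting positive elements is positive, so $f$ is positive. The constant functions are eigenvectors of $f$, with eigenvalue equal to the mass of $f$, namely $2e^{-\rho}\cosh\rho\geq1$. Since $u$ acts as the orthogonal projection onto the constants, $f-u$ is still positive. Lemma~\ref{lem:schur}, applied to $f-u$, gives
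\begin{equation}\label{eq:even}
\|(y-u)_B\|_{2m}\leq\|(h-u)_A\|_{2m}.
\end{equation}
Adding the $(2m)$-th powers of \eqref{eq:odd} and \eqref{eq:even} completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:dihedral,thm:general}]
Let $\blam\leq\blam'$ be symmetric. After multiplying all rates by $t$, we may take $t=1$. Write $\blam'=\blam+\sigma S$, where $\sigma\geq0$ and $S$ is a symmetric distribution. For $0\leq\alpha\leq\sigma$, let $h_\alpha$ and $y_\alpha$ be the elements that Proposition~\ref{prop:step} associates with the rates $\blam+\alpha S$ and the distribution $S$. Then $h_\alpha=e^{-\alpha}\exp(L_{\blam}+\alpha S)$, so $\frac{\mathrm d}{\mathrm d\alpha}h_\alpha=y_\alpha-h_\alpha$. The convex function $\Phi(x)=\|x-u\|_{2m}^{2m}$ lies above its tangent planes, and therefore
\[\frac{\mathrm d}{\mathrm d\alpha}\Phi(h_\alpha)=\nabla\Phi(h_\alpha)\cdot(y_\alpha-h_\alpha)\leq\Phi(y_\alpha)-\Phi(h_\alpha)\leq0.\]
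Hence $\Phi(h_\sigma)\leq\Phi(h_0)$, which says that $d_{2m}^{\blam'}(1)\leq d_{2m}^{\blam}(1)$.
\end{proof}

\begin{remark}
We never used that the rates are generating. The only properties of $G$ that we used are that $A$ has index $2$ and that each conjugate of $a\in A$ is $a^{\pm1}$; the subgroup $A$ need not be abelian. For example, the proof applies to $G=Q_8\times\mathbb Z/4\mathbb Z$ with $A=Q_8\times2\mathbb Z/4\mathbb Z$. This group is nonabelian and has a central element of order $4$, so it is not an inversion extension.
\end{remark}

\section{Failure of Rate-Monotonicity for Other Exponents}\label{sec:converse}

Now suppose that $p\in[1,\infty)$ is not an even integer, and put
\[\phi(\theta)=|\cos\theta|^{p-1}\operatorname{sgn}(\cos\theta),\]
with $\phi(\theta)=0$ when $\cos\theta=0$. The following fact is \cite[Lemma~3.1]{DO}. We include a quick derivation of the recurrence on which it rests.

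\begin{lemma}\label{lem:negative}
There are an integer $K\geq3$ and an odd integer $n>2K$ such that the angles $\theta_j=2\pi j/n$ satisfy $\sum_{j=0}^{n-1}\phi(\theta_j)\cos(K\theta_j)<0$.
\end{lemma}

\begin{proof}
Let $\gamma_k=\int_0^{2\pi}\phi(\theta)\cos(k\theta)\,\mathrm d\theta$, and note that $\gamma_1>0$. For an integer $k\geq1$, the function $2|\cos\theta|^p\sin(k\theta)$ is $2\pi$-periodic and Lipschitz. Away from the zeros of $\cos\theta$, its derivative is
\[\phi(\theta)\bigl((p+k)\cos((k+1)\theta)-(p-k)\cos((k-1)\theta)\bigr).\]
Integrating over a period gives $(p+k)\gamma_{k+1}=(p-k)\gamma_{k-1}$. Taking $k=2,4,6,\ldots$ in turn, we find that $\gamma_K<0$ when $K-1$ is the least even integer exceeding $p$. The Riemann sums for $\gamma_K$ are then negative for all large $n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:converse}]
Take $K$, $n$, and $\theta_j$ from Lemma~\ref{lem:negative}, and write $D_n=\langle r,b\mid r^n=b^2=1,\ brb=r^{-1}\rangle$. Define
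\[E=\frac2n\sum_{j=0}^{n-1}\cos(\theta_j)r^j,\qquad F=\frac2n\sum_{j=0}^{n-1}\cos(K\theta_j)r^j,\qquad J=\frac2n\sum_{j=0}^{n-1}\sin(K\theta_j)r^jb.\]
The elements $E$, $Eb$, $F$, and $J$ are symmetric and have mass $0$. The elements $q_k=\frac1n\sum_je^{ik\theta_j}r^j$, indexed by $k$ modulo $n$, are orthogonal idempotents satisfying $bq_k=q_{-k}b$. Since
\[E=q_1+q_{-1},\qquad F=q_K+q_{-K},\qquad J=-i(q_K-q_{-K})b,\]
and $\pm1,\pm K$ are distinct modulo $n$, it follows that $E$ and $F$ are central idempotents and that
\begin{equation}\label{eq:relations}
EF=0,\qquad FJ=J,\qquad J^2=F,\qquad Jb=-bJ.
\end{equation}

Consider the function
\[\Psi(\eta)=\|E(1+b)+\eta(F+J)\|_p^p=\Bigl(\frac2n\Bigr)^p\sum_{j=0}^{n-1}\bigl(|\cos\theta_j+\eta\cos(K\theta_j)|^p+|\cos\theta_j+\eta\sin(K\theta_j)|^p\bigr).\]
No $\cos\theta_j$ vanishes, as $n$ is odd. So $\Psi$ is differentiable at $0$, even when $p=1$, and
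\[\Psi'(0)=p\Bigl(\frac2n\Bigr)^p\sum_{j=0}^{n-1}\phi(\theta_j)\bigl(\cos(K\theta_j)+\sin(K\theta_j)\bigr).\]
The sine terms cancel because $\phi$ is even, so $\Psi'(0)<0$ by Lemma~\ref{lem:negative}. Fix $\epsilon>0$ small enough that $\Psi(\epsilon/2)>\Psi(\epsilon)$.

For $N>0$, put
\[w=N(Eb+J)+(\log\epsilon)F,\qquad C=1+\|w\|_\infty,\qquad\lambda_g=w(g)+C\quad(g\in D_n).\]
For $\alpha\geq0$, form $\blam^{(\alpha)}$ by adding $\alpha$ to $\lambda_b$. This collection is symmetric, and it is generating because all of its rates are strictly positive. We have $L_{\blam^{(\alpha)}}=w+\alpha(b-1)-2nC(1-u)$. Since $1-u$ is a central idempotent,
\begin{equation}\label{eq:centered}
P_1^{\blam^{(\alpha)}}-u=(1-u)P_1^{\blam^{(\alpha)}}=e^{-2nC}(1-u)X,\qquad\text{where }X=\exp(w+\alpha(b-1)).
\end{equation}
By \eqref{eq:relations}, we have $(NJ+\alpha Fb)^2=M^2F$ with $M=\sqrt{N^2+\alpha^2}$. Hence
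\begin{align*}
EX&=e^{-\alpha}E\bigl(\cosh(N+\alpha)+\sinh(N+\alpha)\,b\bigr),\\
FX&=\epsilon e^{-\alpha}\Bigl((\cosh M)F+\frac{\sinh M}{M}(NJ+\alpha Fb)\Bigr),\\
(1-E-F)X&=(1-E-F)\exp(\alpha(b-1)).
\end{align*}
Let $N\to\infty$ with $\alpha$ fixed. The last line does not depend on $N$, and $M-N\to0$, so
\[2e^{-N}X\longrightarrow E(1+b)+\epsilon e^{-\alpha}(F+J).\]
This limit has mass $0$, so multiplying it by $1-u$ does not change it. Thus \eqref{eq:centered} gives
\[2e^{2nC-N}\,d_p^{\blam^{(\alpha)}}(1)\longrightarrow\Psi(\epsilon e^{-\alpha})^{1/p}.\]
The factor $2e^{2nC-N}$ does not depend on $\alpha$. By our choice of $\epsilon$, we conclude that $d_p^{\blam^{(\log2)}}(1)>d_p^{\blam^{(0)}}(1)$ for all large $N$, although $\blam^{(0)}\leq\blam^{(\log 2)}$.
\end{proof}

\end{document}
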